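\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\LL{\mathcal{L}}
\def\TT{\mathcal{T}}
\def\ee{\mathbf{e}}
\def\one{\mathbf{1}}
\newcommand{\dist}{{\rm dist}\,}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}

\title{Typical Orbits and Non-Ergodicity of Zorich Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 37F10, 30C65, 37A40}

\begin{document}

\begin{abstract}
Zorich maps are the counterparts of the exponential function in $\RR^d$.
We show that a Zorich map whose omitted value $0$ escapes along the vertical
axis is never ergodic. For all large parameters its Julia set is $\RR^d$, and
almost every orbit accumulates exactly on the orbit of $0$ and at $\infty$.
This answers three questions of Tsantaris.
\end{abstract}

\maketitle

\section{Introduction}
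Let $d\geq 2$. For $x\in\RR^d$ write $x=(p(x),t(x))$, where
$p(x)\in\RR^{d-1}$ is the horizontal part and $t(x)\in\RR$ is the height. Put
$\ee=(0,1)$ and $Q=[-1,1]^{d-1}$. Take an $L$-bi-Lipschitz map $h$ of $Q$ onto
the closed upper unit hemisphere, with $h(0)=\ee$. Extend it to
$h:\RR^{d-1}\to S^{d-1}$ by reflecting in the faces of the cubes $Q+2k$,
$k\in\ZZ^{d-1}$, and in the equator. We study the \emph{Zorich maps} \cite{Z}
\[ Z(x)=\nu e^{\lambda t(x)}\,h(p(x)),\qquad \lambda,\nu>0 .\]
The classical ones have $\lambda=1$. For a suitable orientation of $h$ these
maps are quasiregular, and they omit $0$. The vertical axis is invariant and
$Z$ acts on it as $E(t)=\nu e^{\lambda t}$. So the orbit of $0$ is
$P=\{a_j\ee:\ j\geq0\}$ with $a_j=E^j(0)$, and it is unbounded exactly when
$\lambda\nu>1/e$. Following \cite{BN}, a point belongs to the Julia set $J(Z)$
if the forward images of each of its neighborhoods cover $\RR^d$ up to a set of
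capacity zero.

Three classical results describe the map $e^z$. Its Julia set is the plane
(Misiurewicz \cite{Mi}). Almost every orbit accumulates exactly on the orbit of
$0$ and at $\infty$ (Lyubich \cite{Ly}, Rees \cite{R}). It is not ergodic
(Lyubich \cite{Ly}). For later work in the plane see \cite{H,CW,CHW}. The
iteration of Zorich maps was begun by Bergweiler \cite{B}, in the presence of
an attracting fixed point. Tsantaris \cite{T} proved that $J(Z)=\RR^3$ when
$d=3$, the planes $x_1=\pm x_2$ are invariant, and
\begin{equation}\label{equ:ts}
\lambda>L^5,\qquad \nu>\sqrt{2L/\lambda}\;.
\end{equation}
His maps are conjugate to ours by $x\mapsto\lambda x$. He asked whether they
are ergodic, what their typical orbits do, and whether for every $\lambda>0$
the Julia set is the whole space once $\nu$ is large. As far as we know, these
questions have remained open. The following two theorems answer them, in every
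dimension and with no symmetry or smoothness of $h$. A set $Y$ is called
invariant if $Z^{-1}(Y)=Y$, and $\omega$-limit sets are taken in
$\RR^d\cup\{\infty\}$.

\begin{theo}\label{theo:1}
Let $\lambda\nu>1/e$. Then the points escaping to $\infty$ form a set of zero
volume. There is an invariant set $\TT$ of positive volume such that
\begin{itemize}
\item almost every $x\in\TT$ lies in $J(Z)$ and has $\omega(x)=P\cup\{\infty\}$,
\item every invariant subset of $\TT$ of positive volume splits into two
invariant sets of positive volume.
\end{itemize}
In particular, $Z$ is not ergodic.
\end{theo}

\begin{theo}\label{theo:2}
There are constants $\lambda_0(d,L)$ and $\nu_0(d,L,\lambda)$, with
$\lambda_0(3,L)=L^5$, for which the following holds. If $\lambda\nu>1/e$ and
either $\lambda>\lambda_0$ or $\nu>\nu_0$, then one can take $\TT=\RR^d$ in
Theorem~\ref{theo:1}. In that case $J(Z)=\RR^d$, and every non-zero absolutely
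continuous invariant measure gives infinite mass to each neighborhood of $0$.
\end{theo}

Theorem~\ref{theo:2} covers all maps which satisfy (\ref{equ:ts}), and also the
classical Zorich maps with large $\nu$. If $\lambda\nu\leq 1/e$, then the
half-space $\{t<1/\lambda\}$ is mapped into itself and misses $J(Z)$. Hence for
$\lambda>\lambda_0$ we have $J(Z)=\RR^d$ if and only if $\lambda\nu>1/e$. We do
not decide for which of the remaining parameters $\TT$ has full measure.

The planar proofs rest on Koebe's theorem. Here the distortion may grow by a
constant factor at every iterate, and the Jacobian is only measurable. We deal
with this by an idea of Kotus and \'Swi\c{a}tek \cite{KS}, found independently
by Dobbs and Skorulski \cite{DS}. To rule out finite invariant densities for
Misiurewicz exponential maps, they bound the density pointwise and give up a
constant factor at each step of an orbit climbing to infinity. The loss is
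harmless, because the scales reached grow like iterated exponentials. We build
the same comparison into a density which the transfer operator strictly
decreases. For the inverse branch which preserves the axis, our estimate is the
one used in \cite{Mi} and \cite{T}. The halving argument for escaping points
goes back to \cite{Mc,EL}, and the model for non-ergodicity is \cite{Ly}.

We shall use the following elementary properties. Write
$\delta(y)=\dist(p(y),2\ZZ^{d-1})$.

\begin{fact}\label{fa:1}
Images and preimages of null sets under $Z$ are null. The Jacobian of $Z$ at
almost every $y$ has modulus at least $\lambda L^{1-d}|Z(y)|^d$. There are
$c,C>0$ such that for all $y$ and $0<r\leq1$,
\begin{gather}
\frac{\delta(y)}{2L}\leq\frac{|p(Z(y))|}{|Z(y)|}\leq L\,\delta(y),\label{equ:axis}\\
B(Z(y),cr|Z(y)|)\subset Z(B(y,r))\subset B(Z(y),Cr|Z(y)|).\label{equ:balls}
\end{gather}
\end{fact}

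All of this is read off in polar coordinates. For the first inclusion in
(\ref{equ:balls}), note that a short spherical arc issuing from $h(p(y))$
crosses the equator at most once. It therefore lifts, through at most two
adjacent cubes, to a path issuing from $p(y)$ which is at most $L$ times longer.

\section{Proof}
From now on $\lambda\nu>1/e$, so that $\gamma:=\inf_t(E(t)-t)>0$. Put
$\ell=E^{-1}$. Unless stated otherwise, the constants $C$ depend only on $Z$
and may change from line to line. Let $\rho(x)$ be the distance from $x$ to the
half-axis $\{s\ee:\ s\geq0\}$. Thus $\rho(x)=|p(x)|$ if $t(x)\geq0$, and
$\rho(x)=|x|$ otherwise. The transfer operator is
\[ \LL g(x)=\sum_{Z(y)=x}\frac{g(y)}{|\det DZ(y)|}\;.\]
A \emph{weight} for a set $\Omega\subset\RR^d$ is a function $\psi=W\rho^{-d}$
such that
\[ 1\leq W(x)\leq C\sqrt{\log(3+|x|)}\qquad\text{and}\qquad
\LL(\one_\Omega\psi)\leq\theta\psi\ \text{ a.e.}\]
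for some $\theta<1$.

\begin{prop}\label{prop:weight}
There are $\eta,M>0$ such that $\Omega=\{\rho<\eta\}\cup\{|t|>M\}$ has a
weight. For suitable $\lambda_0,\nu_0$ as in Theorem~\ref{theo:2}, the set
$\Omega=\RR^d$ has a weight whenever $\lambda>\lambda_0$ or $\nu>\nu_0$.
\end{prop}

\begin{proof}
Let $t(x)\neq0$ and $T=\ell(|x|)$. The preimages of $x$ are points
$y_k=(v_k,T)$ with $v_k\in Q+2k$. Here $k$ runs over the vectors with even
coordinate sum if $t(x)>0$, and with odd coordinate sum if $t(x)<0$. By
Fact~\ref{fa:1},
\begin{equation}\label{equ:L1}
\rho(x)^d\,\LL(\one_\Omega\psi)(x)\leq\frac{L^{d-1}}{\lambda}
\sum_{y_k\in\Omega}W(y_k)\left(\frac{\rho(x)}{|x|\,\rho(y_k)}\right)^d .
\end{equation}
We have $\rho(x)\leq|x|$ and $\rho(y_k)\geq\max(|v_k|,T^-)$, where
$T^-=\max(-T,0)$. Also $|v_k|\geq1$ for $k\neq0$, while for $k=0$ estimate
(\ref{equ:axis}) gives $\rho(x)\leq L|x|\rho(y_0)$. So for some
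$K=K(d,L,\lambda)\geq1$,
\begin{equation}\label{equ:L2}
\rho(x)^d\,\LL(\one_\Omega\psi)(x)\leq
K\sum_{y_k\in\Omega}\frac{W(y_k)}{(1+|v_k|+T^-)^d}\;.
\end{equation}

\paragraph{\bf Levels.}
Given $A\geq2$ and a large $r_0$, define
\[ r_{j+1}=\exp\sqrt{r_j},\qquad W_0(x)=A^{\#\{j\geq0:\ r_j\leq|x|\}} .\]
If $r_0$ is large in terms of $A$ and $\lambda$, then
$A^{j+1}\leq\sqrt{\log r_j}$ and $2\sqrt{r_j}/\lambda\leq r_j/2$ for all $j$.
In particular, $W_0(x)\leq\sqrt{\log(3+|x|)}$. Assume also that
$r_0\geq\max(\sqrt\nu,1/\nu)$.

Let $r_j\leq|x|<r_{j+1}$, so that $W_0(x)=A^{j+1}$. Then
$|T|\leq 2\lambda^{-1}\log|x|\leq r_j/2$. If $|v_k|<r_j/2$, we get
$W_0(y_k)\leq A^j$. Otherwise $W_0(y_k)\leq\sqrt{\log(3+2|v_k|)}$. Since $k$
runs over a lattice of rank $d-1$, the sum in (\ref{equ:L2}) for $W=W_0$ is at
most $C_dA^j$, where $C_d\geq1$ depends only on $d$. Fix $A=2KC_d$. We have
shown that for $W=W_0$ and any $\Omega$,
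\begin{equation}\label{equ:half}
\LL(\one_\Omega\psi)(x)\leq\tfrac12\psi(x)
\end{equation}
whenever $|x|\geq r_0$. For $T\leq-1$ we also have, with $C'_d$ depending only
on $d$,
\begin{equation}\label{equ:deep}
\sum_k\frac{W_0(y_k)}{(1+|v_k|+|T|)^d}\leq C'_d\,|T|^{-1/2}.
\end{equation}

\paragraph{\bf Large $\nu$.}
Take $r_0=\sqrt\nu$, $W=W_0$ and $\Omega=\RR^d$. If $|x|<r_0$, then
$T<-\frac{\log\nu}{2\lambda}$. For $\nu>\nu_0(d,L,\lambda)$, estimates
(\ref{equ:L2}) and (\ref{equ:deep}) give (\ref{equ:half}) at these points too.\\

\paragraph{\bf Arbitrary parameters.}
Fix an admissible $r_0$, let $\eta=\min(1,\gamma/4)$, and put
\[ W(x)=W_0(x)\,A^{2\min(|x|,r_0)/\gamma}.\]
The new factor is bounded and takes its maximum for $|x|\geq r_0$, so
(\ref{equ:half}) persists there. Let $|x|<r_0$ and take $M>\ell(r_0)$ large. If
$T<-M$, then (\ref{equ:half}) follows from (\ref{equ:L2}) and (\ref{equ:deep}).
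Otherwise $|T|\leq M$, and only $y_0$ can lie in $\Omega$. If it does, then
$|y_0|\leq T+2\eta\leq|x|-\gamma/2$. Hence $W(y_0)\leq W(x)/A$, and
(\ref{equ:L2}) gives (\ref{equ:half}) again.\\

\paragraph{\bf Large $\lambda$.}
Take $W=1$ and $\Omega=\RR^d$. The sum in (\ref{equ:L1}) is at most
$L^d+\sum_{k\neq0}\dist(0,Q+2k)^{-d}$, which gives $\lambda_0(d,L)$. To obtain
$\lambda_0(3,L)=L^5$, we show that for $d=3$ the sum is at most $L^3$. The
midpoint of a side of $Q$ is mapped to the equator, so $L\geq\sqrt2$ and
$L^3>2.82$.

The points $v_k$ are reflected copies of one point of $Q$. For $m\geq1$, the
indices $\pm m$ in one coordinate of $k$ produce coordinates of moduli $2m-a$
and $2m+a$, in some order, where $0\leq a\leq1$. So we can relabel $k\in\ZZ^2$
bijectively by pairs of non-negative integers $(i,j)$ in such a way that
$|k_1|=\lceil i/2\rceil$, $|k_2|=\lceil j/2\rceil$ and $|v_k|^2\geq i^2+j^2$.
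With $\beta$ denoting Dirichlet's beta function,
\[ \sum_{(i,j)\neq(0,0)}(i^2+j^2)^{-3/2}=\zeta(3/2)\beta(3/2)+\zeta(3)<3.47 .\]
The pairs $(1,0),(2,0)$ and their transposes belong to odd $k$ and contribute
$2.25$. The pairs $(1,1),(2,2),(2,1),(3,0),(4,0)$ and their transposes belong
to even $k$ and contribute more than $0.68$. Therefore
\[ \sum_{k\ \rm odd}|v_k|^{-3}<2.79,\qquad
\sum_{k\ {\rm even},\ k\neq0}|v_k|^{-3}<1.22 .\]
The first bound settles the case $t(x)<0$. For $t(x)>0$, let $2\alpha$ be the
angle between $x$ and $\ee$. Then $\rho(x)/|x|=\sin2\alpha$ and
$2\sin\alpha\leq L|v_0|$. From
$1-\cos^3\alpha\geq\frac32\sin^2\alpha\cos\alpha$ and
$\sin\alpha\cos^2\alpha\leq\frac{2}{3\sqrt3}$ we get
$\sin^32\alpha\leq2.06\,(1-\cos^3\alpha)$. So the sum in (\ref{equ:L1}) is at
most
\[ L^3\cos^3\alpha+1.22\cdot2.06\,(1-\cos^3\alpha)\leq L^3 .\qedhere\]
\end{proof}

Fix $\Omega$ and $\psi$ from Proposition~\ref{prop:weight}, taking
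$\Omega=\RR^d$ under the hypotheses of Theorem~\ref{theo:2}. Let
$d\mu=\psi\,dx$, and define the invariant set
\[ \TT=\{x:\ Z^n(x)\in\Omega\ \text{ for all large } n\}.\]
The growth bound on $W$ shows that
\begin{equation}\label{equ:slab}
\mu\{\rho\geq1/m,\ |t|\leq m\}<\infty\qquad\text{for every } m\geq 1 .
\end{equation}

\begin{lem}\label{lem:bc}
The set $\TT$ has positive volume. If $\mu(B)<\infty$, then the orbit of almost
every point of $\TT$ visits $B$ only finitely many times.
\end{lem}

\begin{proof}
By the change of variables formula,
\[ \mu\{x:\ x,\dots,Z^{n-1}(x)\in\Omega,\ Z^n(x)\in B\}\leq\theta^n\mu(B).\]
The Borel--Cantelli lemma gives the second claim for orbits which never leave
$\Omega$, and taking preimages extends it to $\TT$. Now let
$B=\RR^d\setminus\Omega$, which has finite measure by (\ref{equ:slab}). Summing
over $n$, we see that the points whose orbits meet $B$ form a set of finite
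$\mu$-measure. Since $\mu(\RR^d)=\infty$, the first claim follows.
\end{proof}

\subsection{Escaping points}
Half of the cubes $Q+2k$ are mapped to the lower hemisphere, so one expects
half of the mass to be lost at each step of an escape. But a rough Jacobian
could be correlated with the pattern of cubes met later. The next lemma
excludes this by averaging along rays. Its proof resembles Kaufman's Fourier
argument for projections \cite{Ka}.

\begin{lem}\label{lem:rays}
Let $\phi:\RR^{d-1}\times\RR\to[-1,1]$ be measurable and $4\ZZ^{d-1}$-periodic
in the first variable, with mean zero on every horizontal hyperplane. For every
unit cube $V\subset\RR^{d-1}$ and all $S\geq 2\sqrt d$,
\[ \int_V\ \sup_{S\leq s'<s''}\left|\int_{s'}^{s''}\phi(sv,s)\,\frac{ds}{s}\right|dv
\leq CS^{-1/4},\]
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
First let $I\subset[S,2S]$ be an interval and $F(v)=\int_I\phi(sv,s)\,ds/s$.
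Expand $\phi(v,s)=\sum_{k\neq0}c_k(s)e^{i\pi k\cdot v/2}$, where
$\sum_k|c_k(s)|^2\leq1$. Take a Schwartz function $\chi$ with $|\chi|\geq1$ on
$V$ and with $\hat\chi$ supported in the unit ball. It can be chosen as a
translate of a fixed function. By the Cauchy--Schwarz inequality,
\[ |\widehat{\chi F}(\xi)|^2
=\Big|\sum_k\int_Ic_k(s)\,\hat\chi(\xi-\tfrac\pi2sk)\frac{ds}{s}\Big|^2
\leq N(\xi)\sum_k\int_I|c_k(s)|^2\,|\hat\chi(\xi-\tfrac\pi2sk)|^2\frac{ds}{s^2},\]
where $N(\xi)$ is the sum over $k\neq0$ of the lengths of the sets
$\{s\in I:\ |\xi-\frac\pi2sk|\leq1\}$. (One works with partial sums and passes
to the limit in $L^2$.)

We claim that $N(\xi)\leq C$. These sets are pairwise disjoint. If one of them
is non-empty, then $|\xi|\geq S$, so some coordinate has
$|\xi_i|\geq S/\sqrt d\geq2$. For every $k$ which contributes, $|k_i|$ is then
comparable to $|\xi_i|/S$. Thus $k_i$ takes $O(|\xi_i|/S)$ values, and each
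value confines $s$ to an interval of length $O(S/|\xi_i|)$. This proves the
claim. Plancherel's theorem now gives $\int_V|F|^2\leq C/S$, hence
$\int_V|F|\leq CS^{-1/2}$.

Put $s_j=S(1+S^{-1/4})^j$ and apply the last bound to each interval
$[s_j,s_{j+1}]$, with $s_j$ in place of $S$. The bounds add up to
$C\sum_js_j^{-1/2}\leq CS^{-1/4}$. Any interval $[s',s'']$ consists of some of
these intervals and at most two end pieces, and each end piece contributes at
most $S^{-1/4}$.
\end{proof}

\begin{prop}\label{prop:esc}
The set of escaping points has zero volume.
\end{prop}

\begin{proof}
Let $X$ be the set of points whose whole orbit lies in $\{t\geq0\}$. It is
periodic under horizontal translations by $4\ZZ^{d-1}$. Let $u(s)$ be the mean
of $\one_X$ on the hyperplane $\{t=s\}$, and put
$U(T)=\sup_{b\geq T}\int_b^{b+1}u$. Denote by $\varpi$ the image under $h$ of
the normalized Lebesgue measure on a period cell. It has a bounded density on
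the sphere and gives mass $1/2$ to each hemisphere. For $b$ large and $R=E(b)$,
\[ \int_b^{b+1}u=\int_{t(\sigma)>0}\frac1\lambda\int_R^{e^\lambda R}
\one_X(r\sigma)\,\frac{dr}{r}\,d\varpi(\sigma).\]

Let $\kappa=1/(8d)$. The directions with $t(\sigma)<R^{-\kappa}$ contribute
$O(R^{-\kappa})$. The others have the form $\sigma=(v,1)/\sqrt{1+|v|^2}$ with
$|v|\leq R^\kappa$, and on them we integrate over heights at least $\sqrt R$.
Apply Lemma~\ref{lem:rays} to $\phi=\one_X-u\circ t$, with $S=\sqrt R$, on
$O(R^{\kappa(d-1)})$ unit cubes. It shows that replacing $\one_X$ by $u\circ t$
costs $O(R^{\kappa(d-1)-1/8})=O(R^{-\kappa})$. After the replacement, the
average along each ray is at most $U(\sqrt R)+O(R^{-1/2})$, as one sees by
cutting the range of heights into unit intervals. Since $U$ is non-increasing,
for large $T$ we obtain
\[ U(T)\leq\tfrac12U\big(\sqrt{E(T)}\big)+CE(T)^{-\kappa}
\leq\tfrac12U(T)+CE(T)^{-\kappa}.\]
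Thus $U$ decays exponentially. Summing over period cells and integer heights,
\[ \mu\big(X\cap\{\rho\geq1\}\big)\leq C\sum_{k\in\ZZ^{d-1}}\sum_{j\geq0}
U(j)\,\frac{\sqrt{\log(3+|k|+j)}}{(1+|k|)^d}<\infty .\]

If $x_n=Z^n(x)\to\infty$, then $t(x_n)\to+\infty$. So $x\in\TT$ and $x_n\in X$
for large $n$. By Lemma~\ref{lem:bc}, almost every such $x$ has $|p(x_n)|<1$
for large $n$. Then (\ref{equ:axis}) gives $|p(x_{n+1})|\geq2|p(x_n)|$ for
large $n$, which forces $p(x_n)=0$. The preimages of the axis form a null set.
\end{proof}

\subsection{Returns to the lower half-space}

\begin{lem}\label{lem:omega}
Almost every $x\in\TT$ has $\omega(x)=P\cup\{\infty\}$ and
$\liminf_n t(Z^n(x))=-\infty$.
\end{lem}

\begin{proof}
By (\ref{equ:slab}) and Lemma~\ref{lem:bc}, we may assume that
$\rho(Z^n(x))\to0$ along every subsequence on which the heights are bounded. In
particular, every finite point of $\omega(x)$ has the form $s\ee$ with
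$s\geq0$. By Proposition~\ref{prop:esc}, we may also assume that there is such
a point.

If $s>0$, the heights of the preceding iterates tend to $\ell(s)$. Hence
$\ell(s)\geq0$ and $\ell(s)\ee\in\omega(x)$. Since $\ell(s)\leq s-\gamma$, this
step can be repeated only finitely many times, and it must end at $0$. So
$s\ee\in P$ and $0\in\omega(x)$. The first claim follows by continuity of $Z$,
and the second from $|Z(y)|=E(t(y))$.
\end{proof}

Put $D_0=1$ and $D_n=a_1\cdots a_n$. Since $a_n$ grows like an iterated
exponential, we have $n^{-1}\log\log a_n\to\infty$, and $a_n\leq D_n\leq a_n^2$
for large $n$. Consider the sets
\begin{align*}
B_1&=\big\{x:\ \big|\log|x|\big|\geq2,\ \ |t(x)|\leq|x|/\log^2|x|\big\},\\
B_2&=\big\{x:\ t(x)\leq-1,\ \ \delta(x)\leq1/|t(x)|\big\},\\
B_3&=\big\{x:\ t(x)\leq-1,\ \ \big|\log\big(E(t(x))D_n\big)\big|\leq|t(x)|^{1/2}
\text{ for some } n\geq0\big\}.
\end{align*}
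Each of them has finite $\mu$-measure. On $B_1$ we have $\rho(x)\geq|x|/2$, so
$\mu(B_1)\leq C\int_{|\log r|\geq2}|\log r|^{-3/2}\,dr/r$. On the hyperplane
$\{t=-T\}$, $T\geq1$, the function $\psi$ is dominated by
$C|x|^{-d}\sqrt{\log(3+|x|)}$, whose integral there is $O(T^{-3/4})$. The set
$B_2$ occupies a proportion $O(1/T)$ of each cube in this hyperplane. In $B_3$,
the index $n$ confines $T$ to a bounded interval. For large $n$ this interval
has length $O(\sqrt{\log D_n})$ and $T\asymp\log D_n$ on it, so its
contribution is $O((\log D_n)^{-1/4})$, which is summable.

Fix a large $T_*$. Let $G$ be the set of non-escaping points $x$ with
$t(x)\leq-T_*$ whose orbits never meet $B_1\cup B_2\cup B_3$. By
Lemmas~\ref{lem:bc} and~\ref{lem:omega}, almost every point of $\TT$ has an
iterate in $G$.

For $S\geq-1$, exactly one of the numbers $S,\ell(S),\ell^2(S),\dots$ lies in
$[-1,E(-1))$. Call it $\Theta(S)$. The next lemma says that $\Theta$ recovers
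the depth of one visit to the lower half-space from a rough knowledge of the
depth of the next.

\begin{lem}\label{lem:cycle}
Let $T_*$ be large enough. For $x\in G$ put $T=-t(x)$, $y_j=Z^{j+1}(x)$ and
$\epsilon=|y_0|=E(-T)$. Then there is a first $q$ with $t(y_q)\leq-T_*$, and
$y_q\in G$. With $T'=-t(y_q)$, the following hold:
\begin{itemize}
\item[(a)] $T'\geq\epsilon^{-2}\geq100\,T$,
\item[(b)] $Z^{q+1}(B(x,r))\supset B(y_q,4\sqrt d\,r)$ for $0<r\leq1$,
\item[(c)] if $T'/4\leq S\leq4T'$, then
\[ |\Theta(S)-t(y_0)|\leq\epsilon\,e^{-\sqrt T/2}\qquad\text{and}\qquad
\frac T2\leq\frac1\lambda\log\frac1{|\Theta(S)|}\leq2T .\]
\end{itemize}
\end{lem}

\begin{proof}
Asymptotic statements below refer to $T\to\infty$ and are uniform in $x$. Let
$n$ be the first index with $\epsilon D_n\geq1$. Then $n\to\infty$ and
$n=o(\log T)$. Consequently, a constant lost at each of $n$ steps costs only a
factor $C^n=T^{o(1)}$. Since $x\notin B_3$,
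\begin{equation}\label{equ:gap}
\epsilon D_j\leq e^{-\sqrt T}\quad(0\leq j<n),\qquad \epsilon D_n\geq e^{\sqrt T}.
\end{equation}
Induction based on (\ref{equ:balls}) and (\ref{equ:gap}) gives
\begin{equation}\label{equ:shadow}
|y_j-a_j\ee|\leq C^j\epsilon D_j\qquad(0\leq j\leq n).
\end{equation}
In particular, $t(y_j)=(1+o(1))a_j$ for $1\leq j\leq n$.

Write $\tau_0=t(y_0)$ and $\tau_j=|t(y_j)|$ for $j\geq1$. From time $n$ on, and
as long as $t(y_j)>0$, the condition $y_{j+1}\notin B_1$ gives
\begin{equation}\label{equ:climb}
\tau_{j+1}\geq E(\tau_j)/\log^2E(\tau_j)\geq\sqrt{E(\tau_j)}\geq2\tau_j .
\end{equation}
The point $x$ does not escape, so there is a first $q>n$ with $t(y_q)<0$. We
have $\tau_q\geq\sqrt{E(a_n/2)}\geq D_n^2\geq\epsilon^{-2}$. Thus $q$ is the
index in the statement, $y_q\in G$, and (a) holds.

By (\ref{equ:balls}), the set $Z^{q+1}(B(x,r))$ contains the ball about $y_q$
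of radius
\[ r\,c|y_q|\prod_{j=0}^{q-1}\min(1,c|y_j|).\]
Among the factors with $j\geq1$, only a bounded number differ from $1$, and
these are bounded below. So the radius is at least
$r\epsilon T'/C\geq r/(C\epsilon)$, which proves (b).

For (c), regard $(\tau_j)$ as a pseudo-orbit of $E$ with errors
\[ \zeta_j=\ell(\tau_{j+1})-\tau_j=\frac1\lambda\log\frac{\tau_{j+1}}{|y_{j+1}|},
\qquad 0\leq j<q .\]
For $j<n$ we have $\tau_{j+1}/|y_{j+1}|=1-\frac12|h(p(y_j))-\ee|^2$, so
(\ref{equ:shadow}) gives $|\zeta_j|\leq C^n(\epsilon D_j)^2$. For $j\geq n$,
estimate (\ref{equ:climb}) gives $|\zeta_j|\leq C\log\tau_j$. Compare it with
the true backward orbit $s_q=S$, $s_j=\ell(s_{j+1})$. It satisfies
\begin{equation}\label{equ:back}
s_j-\tau_j=\zeta_j+\frac1\lambda\log\frac{s_{j+1}}{\tau_{j+1}} .
\end{equation}
By downward induction,
$|s_j-\tau_j|\leq|\zeta_j|+\lambda^{-1}\log4\leq\tau_j/2$ for $n\leq j<q$.

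Now put $\Delta_j=|s_j-\tau_j|/(\epsilon D_j)$. By (\ref{equ:gap}),
\[ \Delta_n\leq\frac{C\log D_n}{\epsilon D_n}
\leq C\,\frac{\log(\epsilon D_n)+T}{\epsilon D_n}\leq CTe^{-\sqrt T}.\]
Suppose that $j<n$ and $\Delta_{j+1}\leq1$. Then
$|s_{j+1}/\tau_{j+1}-1|\leq2\Delta_{j+1}\epsilon D_j$, which is small. So $s_j$
is defined, and (\ref{equ:back}) yields
$\Delta_j\leq C^ne^{-\sqrt T}+C\Delta_{j+1}$. Inductively,
$\Delta_j\leq T^{1+o(1)}e^{-\sqrt T}\leq e^{-\sqrt T/2}$ for all $j\leq n$. In
particular $s_0$ is close to $0$, so $s_0=\Theta(S)$. This is the first
estimate in (c). Finally, $y_0\notin B_1$ gives
$\epsilon T^{-3}\leq|\tau_0|\leq\epsilon$. Hence
$\frac12\epsilon T^{-3}\leq|\Theta(S)|\leq2\epsilon$, and the second estimate
follows.
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{theo:1}.}
In view of Proposition~\ref{prop:esc} and Lemmas~\ref{lem:bc}
and~\ref{lem:omega}, it remains to deal with the Julia set and with the
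splitting of invariant sets.

Let $O$ be a neighborhood of a point which has an iterate in $G$. The map $Z$
is open, and repeated use of Lemma~\ref{lem:cycle}(b) shows that some image of
$O$ contains a ball of radius $4\sqrt d$. This ball contains a point whose
horizontal part is in $4\ZZ^{d-1}$. So the next image contains a ball centered
on the axis. Its center escapes along the axis, and by (\ref{equ:balls}) later
images of $O$ contain balls $B(b\ee,cb)$ with $b\to\infty$. The image of such a
ball contains the shell $\{R\leq|x|\leq e^\lambda R\}$, where $R=E(b)$. For
large $R$, the shell contains the product of a period cell with
$[-\sqrt R,\sqrt R]$. That product is mapped onto
$\{E(-\sqrt R)\leq|x|\leq E(\sqrt R)\}$. Hence the images of $O$ cover
$\RR^d\setminus\{0\}$, and almost every point of $\TT$ is in $J(Z)$.

Next, suppose that an invariant set $Y\subset\TT$ of positive volume does not
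split. For $x\in G$, let $-T_0(x),-T_1(x),\dots$ be the heights at the
successive visits of its orbit to $\{t\leq-T_*\}$. By
Lemma~\ref{lem:cycle}(a), $T_{k+1}\geq100\,T_k$. The set $Y\cap G$ has positive
volume. Choose $T$ so that
\[ G'=\{x\in Y\cap G:\ T\leq T_0(x)\leq2T\}\]
has positive volume as well.

We claim that if the forward orbits of $x,x'\in G'$ meet, then
\begin{equation}\label{equ:par}
1/4\leq T_k(x)/T_k(x')\leq4\qquad\text{for all } k\geq0 .
\end{equation}
After exchanging the points if necessary, there is $i\geq0$ with
$T_k(x)=T_{k+i}(x')$ for all large $k$. Assume that $k\geq0$ and that
$T_{k+1}(x)$ and $T_{k+1+i}(x')$ agree up to a factor $4$. Apply
Lemma~\ref{lem:cycle}(c) to both orbits with the same $S=T_{k+1}(x)$. Each of
$T_k(x)$ and $T_{k+i}(x')$ is then within a factor $2$ of
$-\lambda^{-1}\log|\Theta(S)|$, so they too agree up to a factor $4$.
Descending to $k=0$, we find $T_i(x')\leq4T_0(x)\leq8T_0(x')$. This forces
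$i=0$, and (\ref{equ:par}) follows.

Let $b_k\geq100^k$ be the essential infimum of $T_k$ on $G'$. If $T_k>4b_k$ on
a subset of $G'$ of positive volume, then (\ref{equ:par}) yields two subsets of
$G'$ of positive volume with disjoint grand orbits. This would split $Y$. So
almost every $x\in G'$ satisfies $b_k\leq T_k(x)\leq4b_k$ for all $k$. For such
$x$, consider the point which follows the $k$-th visit. By
Lemma~\ref{lem:cycle}(c) with $S=b_{k+1}$, by (\ref{equ:axis}), and since the
orbit avoids $B_2$, this point lies in the set $V_k$ of those $y$ for which
\[ E(-4b_k)\leq|y|\leq E(-b_k),\qquad |p(y)|\geq\frac{|y|}{8Lb_k},\qquad
|t(y)-\Theta(b_{k+1})|\leq|y|\,e^{-\sqrt{b_k}/2}.\]
The set $V_k$ meets $O(b_k)$ dyadic shells. In the shell of radius $r$ it has
volume $O(r^de^{-\sqrt{b_k}/2})$, and $\psi=O((b_k/r)^d)$ on it. Therefore
\[ \mu\Big(\bigcup_kV_k\Big)\leq C\sum_kb_k^{d+1}e^{-\sqrt{b_k}/2}<\infty .\]
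But almost every point of $G'$ visits $\bigcup_kV_k$ infinitely many times.
This contradicts Lemma~\ref{lem:bc}.\qed\\

\paragraph{\bf Proof of Theorem~\ref{theo:2}.}
Here $\Omega=\RR^d$, so $\TT=\RR^d$. The Julia set is closed and has full
measure by Theorem~\ref{theo:1}, hence $J(Z)=\RR^d$.

Suppose that $m\neq0$ is an absolutely continuous invariant measure and that
$m(O)<\infty$ for a ball $O$ centered at $0$. Almost every orbit visits $O$
infinitely often. Thus $m(O)>0$, and the first return map $\Phi$ is defined
almost everywhere on $O$. Invariance gives $m(\Phi^{-1}(B))\leq m(B)$ for
measurable $B\subset O$. Applying this also to $O\setminus B$, we see that
$\Phi$ preserves the finite measure $m|_O$. By Poincar\'e's recurrence theorem,
$x\in\omega(x)$ for $m$-almost every $x\in O$. Then $m|_O$ is carried by the
countable set $P$, which contradicts absolute continuity.\qed

\begin{thebibliography}{CHW}

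\bibitem[B]{B} W. Bergweiler, \emph{Karpi\'nska's paradox in dimension 3},
Duke Math. J. 154 (2010), 599--630.

\bibitem[BN]{BN} W. Bergweiler and D. A. Nicks, \emph{Foundations for an
iteration theory of entire quasiregular maps}, Israel J. Math. 201 (2014),
147--184.

\bibitem[CHW]{CHW} W. Cui, J. Huang and J. Wang, \emph{Dynamical
(non-)recurrence of escaping exponential maps}, arXiv:2609.03610.

\bibitem[CW]{CW} W. Cui and J. Wang, \emph{Ergodic exponential maps with
escaping singular behaviours}, arXiv:2308.10565.

\bibitem[DS]{DS} N. Dobbs and B. Skorulski, \emph{Non-existence of absolutely
continuous invariant probabilities for exponential maps}, arXiv:0801.0075.

\bibitem[EL]{EL} A. Eremenko and M. Lyubich, \emph{Dynamical properties of some
classes of entire functions}, Ann. Inst. Fourier 42 (1992), 989--1020.

\bibitem[H]{H} J.-M. Hemke, \emph{Recurrence of entire transcendental functions
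with simple post-singular sets}, arXiv:math/0412448.

\bibitem[Ka]{Ka} R. Kaufman, \emph{On Hausdorff dimension of projections},
Mathematika 15 (1968), 153--155.

\bibitem[KS]{KS} J. Kotus and G. \'Swi\c{a}tek, \emph{No finite invariant
density for Misiurewicz exponential maps}, arXiv:0801.0585.

\bibitem[Ly]{Ly} M. Lyubich, \emph{Measurable dynamics of the exponential},
Siberian Math. J. 28 (1987), 780--793.

\bibitem[Mc]{Mc} C. McMullen, \emph{Area and Hausdorff dimension of Julia sets
of entire functions}, Trans. Amer. Math. Soc. 300 (1987), 329--342.

\bibitem[Mi]{Mi} M. Misiurewicz, \emph{On iterates of $e^z$}, Ergodic Theory
Dynam. Systems 1 (1981), 103--106.

\bibitem[R]{R} M. Rees, \emph{The exponential map is not recurrent}, Math. Z.
191 (1986), 593--598.

\bibitem[T]{T} A. Tsantaris, \emph{Julia sets of Zorich maps}, Ergodic Theory
Dynam. Systems 43 (2023), 693--728.

\bibitem[Z]{Z} V. A. Zorich, \emph{A theorem of M. A. Lavrent'ev on
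quasiconformal space maps}, Mat. Sb. 74 (1967), 417--433.

\end{thebibliography}

\end{document}
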